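\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\hit}{\operatorname{hit}}

\begin{document}
\title{Optimal Deterministic Simulations of Shared Memory\\ based on Row--Column Quorums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic simulation of an $n$-processor PRAM stores copies of the shared variables in the nodes of a network, so that any $n$ read or write requests can be served quickly. For polynomially many variables, the best slowdown known on the $n$-node $d$-dimensional mesh has been $O(n^{1/d}(\log n)^{1-1/d})$, due to Herley, Pietracaprina and Pucci.

We prove that the optimal slowdown is $\Theta(n^{1/d}(\log n)^{1-2/d})$ for every fixed $d\ge2$. In particular, the two-dimensional mesh simulates every PRAM step in $O(\sqrt n)$ worst-case time, the order of its diameter, with $O(\log^2n)$ copies per variable. We also show that on a completely connected machine with $p$ memory modules, $\log^2n\le p\le n^{1-\delta}$, the optimal slowdown is $\Theta((n/p)\log n/\log\log n)$. This closes the $\log\log n$ gap between the known bounds in that range. The lower bounds make the usual assumption that values are indivisible. The constructions combine the rows and columns of a square array with a robust form of Hall's condition.
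\end{abstract}

\section{Introduction}

The deterministic simulation of shared memory goes back to Mehlhorn and Vishkin~\cite{MV84} and to Upfal and Wigderson~\cite{UW87}. An \emph{$(n,m)$-PRAM} has $n$ processors and $m$ shared variables, and in one step each processor can access a variable of its choice. A \emph{simulation} keeps copies of the variables in the local memories of a more realistic machine and serves the requests of each step on-line. Its \emph{slowdown} is the time spent per PRAM step, and its \emph{redundancy} is the number of copies per variable. We assume throughout that $n^{1+\varepsilon}\le m\le n^c$ for constants $\varepsilon>0$ and $c$.

With few copies, an adversary can request variables that are all stored in one small part of the machine. With many copies, writing becomes expensive. The standard compromise is the \emph{majority rule}~\cite{Tho79,UW87}: copies carry timestamps, and each request accesses more than half of the copies of its variable.

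{\bf Meshes:}
The $d$-dimensional mesh with $n$ nodes has diameter $\Theta(n^{1/d})$, which bounds the slowdown from below. For $d=2$, Pietracaprina, Pucci and Sibeyn~\cite{PPS00} obtained slowdown $O(\sqrt n\log n)$ by a hierarchical scheme that is constructive when $m$ is not too large. Herley, Pietracaprina and Pucci~\cite{HPP01} split and combined messages inside the network and obtained
\begin{equation}\label{eq:hpp}
O\big(n^{1/d}(\log (m/n))^{1-1/d}\big).
\end{equation}
To our knowledge this bound has not been improved. They also proved lower bounds in terms of the decomposition tree of a network, with and without the \emph{point-to-point} assumption that every updated copy needs its own message. That assumption excludes both their scheme and ours. Without it, the optimal slowdown remained undetermined in every dimension $d\ge2$.

{\bf Module Parallel Computers:}
A \emph{module parallel computer} (MPC) consists of $p$ completely connected processors, each with a memory module that serves one access per step. For $p=n$, Upfal and Wigderson~\cite{UW87} proved a lower bound of $\Omega(\log n/\log\log n)$ when $m$ is a large enough power of $n$. Alt, Hagerup, Mehlhorn and Preparata~\cite{AHMP87} proved an upper bound of $O(\log n)$. When each processor runs many PRAM processors, randomized simulations reach slowdown $O(n/p)$~\cite{KRS90,Val90}. For deterministic simulations the factor $\log\log n$ between the bounds has persisted. Pietracaprina and Pucci~\cite{PP97} gave bounds for $p\le n$ that are tight for constant redundancy.

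{\bf Our results:}
We determine the optimal slowdown on all meshes of fixed dimension $d\ge 2$, and on the MPC with polynomially fewer processors than the PRAM. The following table compares the bounds.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
machine & previous upper bound & optimal slowdown\\ \hline\hline
mesh, $d=2$ & $O(\sqrt{n\log n})$ \cite{HPP01} & $\Theta(\sqrt n)$\\ \hline
mesh, $d\ge3$ & $O(n^{1/d}(\log n)^{1-1/d})$ \cite{HPP01} & $\Theta(n^{1/d}(\log n)^{1-2/d})$\\ \hline
MPC, $\log^2n\le p\le n^{1-\delta}$ & $O(\frac np\log n)$ \cite{AHMP87,KRS90} & $\Theta\big(\frac np\cdot\frac{\log n}{\log\log n}\big)$\\ \hline
\end{tabular}
\end{center}

We arrange the copies of a variable in a $g\times g$ array, with $g$ at most logarithmic. A write updates one row and a read inspects one column. This is the classical grid quorum system~\cite{Mae85,MuVi88,CAA92}. On the two-dimensional mesh it gives slowdown $O(\sqrt n)$ at once if every node may store every variable. With few copies there is a difficulty: one congested copy spoils a whole row, and testing all rows for each request is too expensive. We therefore first group the requests into buckets. There are polynomially fewer than $n$ buckets, so the congestion they cause can be computed exactly. The requests of each bucket are then dealt out evenly over its uncongested rows or columns.

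Several ingredients have precedents. The removal of uncongested variables in rounds follows~\cite{UW87}. Our first stage is a hierarchy of majorities as in~\cite{PPS00}, built from small tables one digit at a time in the spirit of~\cite{CPT15}. Splitting and combining of messages is used in~\cite{HPP01}. The lower bounds use the counting method of~\cite{UW87,AHMP87,HPP01}. For the mesh we add a count of connected regions, while the MPC lower bound is essentially known and is included for completeness.

To summarize, we construct:
\begin{itemize}
\item a simulation on the $d$-dimensional mesh with worst-case slowdown $O(n^{1/d}(\log n)^{1-2/d})$ and redundancy $O(\log^2n)$, which is optimal in slowdown (Theorems~\ref{thm:mesh} and~\ref{thm:meshlower});
\item a simulation on the MPC with worst-case slowdown $O((n/p)\log n/\log\log n)$, which is optimal for $\log^2n\le p\le n^{1-\delta}$ (Theorems~\ref{thm:mpc} and~\ref{thm:mpclower}).
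\end{itemize}
Like the schemes of~\cite{UW87,AHMP87,HPP01}, ours are nonuniform: they use fixed tables whose existence is proved by counting. The tables that describe the placement have $O(n)$ words in total. We do not settle the case $p=n$ of the MPC.

Section~\ref{sec:prelim} fixes the models and proves a balancing lemma. Section~\ref{sec:buckets} reduces the problem to the case of lightly loaded buckets. Meshes are treated in Section~\ref{sec:mesh} and module parallel computers in Section~\ref{sec:mpc}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[a]=\{1,\dots,a\}$. The constants $d\ge2$, $c$, $\varepsilon$ and $0<\delta<1$ are fixed, and $n$ is sufficiently large. A word has $O(\log n)$ bits and can hold a value, an address, or the number of the current PRAM step. A \emph{record} has $O(1)$ words.

The \emph{mesh} has node set $[N]^d$, where $n=N^d$, and each node hosts one PRAM processor. In one step a node performs one word operation and can send one record over each incident link. In the \emph{MPC}, each processor hosts at most $\lceil n/p\rceil$ PRAM processors. It has $O(1)$ registers, and all its other storage lies in its module. In one step it can access one cell of any module, and each module serves at most one access. Our algorithm creates no conflicts, so the rule for resolving them is immaterial.

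The upper bounds hold for the priority CRCW PRAM and for every single step. In proving them we take $N$, $n$ and $p$ to be powers of two. Rounding $N$ or $n$ up, and $p$ down, changes only constant factors.

The lower bounds hold for the EREW PRAM and for amortized time. They assume that values are \emph{indivisible}. A written value is a token that appears at the writer when the write is issued, and it can be copied and moved but not encoded. A link, or an access to a module, carries one token per step; allowing $O(1)$ tokens changes only the constants. A read is complete when the token reaches the processor that hosts the reader. The requests of a step are revealed after the previous step is complete. Memory size and control information are unrestricted, and copies can be made at any time.

We use four \emph{basic operations} on a list with at most $h$ records per processor: sorting, segmented prefix computation, routing with at most $h$ records per destination, and lookup in a table that has at most $h$ entries per processor. The following facts are standard.

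\begin{lemma}\label{lm:basic}
Each basic operation takes $O(hb)$ steps on a $d$-dimensional mesh of side $b\ge\log h$. It takes $O(h)$ steps on an MPC with $p\le n^{1-\delta}$ and $n/p\le h\le n$.
\end{lemma}
\begin{proof}
The mesh sorts one record per node by compare--exchange operations in $O(b)$ steps~\cite{TK77}. Replacing each comparison by a merge--split handles $h$ records per node~\cite{BS78}. On the MPC (compare~\cite{KRS90}), recursive columnsort~\cite{Lei85} reduces sorting to $O(1)$ local sorts and $O(1)$ fixed permutations, since $h\ge n^\delta$. A local radix sort takes $O(h)$ steps. A fixed permutation can be scheduled in advance in $h$ conflict-free steps, by K\"onig's edge-colouring theorem.

Prefix computations take $O(h+b)$ and $O(h+\log p)$ steps, respectively. To route, count the records for each destination, add dummies to make every count equal to $h$, and sort. To look up, sort the queries together with the table, copy each entry to its queries, and route them back.
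\end{proof}

A \emph{pass} is a basic operation on $O(n)$ evenly distributed records. We denote its cost by $U$. Thus $U=O(N)$ on the mesh and $U=O(n/p)$ on the MPC.

Let $g$ be even. The rows and columns of a $g\times g$ array are the two parallel classes of a net, the dual of a transversal design $\mathrm{TD}(2,g)$. We need three observations.
\begin{itemize}
\item (A) Every row meets every column in exactly one position.
\item (B) If fewer than $g/2$ positions are marked, then at least $g/2$ rows and at least $g/2$ columns have no marked position.
\item (C) If $\ell$ requests are dealt cyclically to $g/2$ rows, or to $g/2$ columns, each of these receives at most $2(\ell+g)/g$ requests.
\end{itemize}

A \emph{placement} assigns to each \emph{item} $\omega$ a list of $D$ \emph{bins}, called its \emph{entries}; repetitions are allowed. For a set $H$ of bins, $\hit_H(\omega)$ is the number of entries of $\omega$ in $H$. A placement comes with a rule that says when $H$ \emph{blocks} $\omega$. The empty set blocks no item. For integers $1\le t\le D$ and $s\ge1$, the placement is \emph{$(t,s)$-good} if, for every set $H$ with $1\le|H|\le s$,
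\begin{enumerate}
\item fewer than $|H|$ items satisfy $\hit_H(\omega)\ge t$, and
\item fewer than $|H|$ items are blocked by $H$.
\end{enumerate}
Until Section~\ref{sec:mpc}, $H$ blocks $\omega$ exactly when $\hit_H(\omega)\ge t$, so the two conditions coincide. They say that any $j\le s$ items cover more than $j$ bins, even if only $t$ entries of each item are kept. This is a robust form of the Hall condition that defines combinatorial batch codes~\cite{IKOS04,PSW09}.

\begin{lemma}\label{lm:balance}
Suppose that the items of a $(t,s)$-good placement have nonnegative integer weights $w(\omega)\le L$ of total at most $W$. Let
\[
\theta\ge 2tW/s\qquad\text{and}\qquad \gamma:=\theta/(2DL)\ge2 .
\]
Then one can choose for each item $\omega$ of positive weight a set $H(\omega)$ that does not block it, with the following property. Call an entry of $\omega$ \emph{usable} if it is not in $H(\omega)$, and give it weight $w(\omega)$. Then the usable entries in each bin have total weight at most $\theta$.

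The choice is made in at most $1+\log_\gamma W$ rounds. Each round consists of $O(1)$ basic operations on the entries of the items of positive weight.
\end{lemma}
\begin{proof}
Initially all items of positive weight are \emph{live}. In each round, let $H$ be the set of bins in which the entries of live items have total weight greater than $\theta$. Every live item $\omega$ that is not blocked by $H$ takes $H(\omega)=H$ and ceases to be live. For the blocking rules used in this paper, a round needs only sorting and counting.

Fix a bin, and consider the first round in which an entry in it becomes usable. The bin is not in $H$ in that round, and all entries in it that ever become usable belong to items that are live at the start of that round. Hence their total weight is at most $\theta$.

Now consider a round that starts with live weight $W'$ and has $H\neq\emptyset$. For every $H'\subseteq H$ with $1\le|H'|\le s$, condition (1) gives
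\[
\theta|H'|<\sum_{\omega\text{ live}}w(\omega)\hit_{H'}(\omega)\le tW'+|H'|DL\le tW'+\frac{\theta|H'|}2 .
\]
So $|H'|<2tW'/\theta\le s$. It follows that $|H|<s$, and taking $H'=H$ gives $|H|<2tW'/\theta$. By condition (2), the items that stay live have total weight less than $L|H|<2tLW'/\theta\le W'/\gamma$. The bound on the number of rounds follows.
\end{proof}

Let $\pi_1,\dots,\pi_D$ be permutations of $[P]\times[Z]$. They define a \emph{$(D,P,Z)$-placement} with item set $[P]\times[Z]$ and bin set $[D]\times[P]$. The $\sigma$-th entry of $\omega$ is $(\sigma,u)$, where $u$ is the first coordinate of $\pi_\sigma(\omega)$.

\begin{lemma}\label{lm:exist}
If $DP^2Z\,\big(es/(tP)\big)^t\le1/3$, then there is a $(t,s)$-good $(D,P,Z)$-placement.
\end{lemma}
\begin{proof}
Choose the permutations independently and uniformly. We use the following fact.
\begin{itemize}
\item[$(*)$] A uniform permutation maps $a$ specified distinct elements into a set of density $\rho$ with probability at most $\rho^a$.
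\end{itemize}
Fix $j\le s$, a set $H$ of $j$ bins, and $j$ items. Let $\rho_\sigma$ be the fraction of the bins $(\sigma,u)$, $u\in[P]$, that lie in $H$. Then $\sum_\sigma\rho_\sigma=j/P$. We sum over a choice of $t$ entries for each item and apply $(*)$. The probability that all $j$ items have $\hit_H\ge t$ is at most
\[
\Big(\sum_{I\subseteq[D],\,|I|=t}\ \prod_{\sigma\in I}\rho_\sigma\Big)^j\le\Big(\frac{(j/P)^t}{t!}\Big)^j\le\Big(\frac{es}{tP}\Big)^{tj}.
\]
There are at most $(DP)^j(PZ)^j$ choices of $H$ and of the items. So the placement fails to be good with probability at most $\sum_{j\ge1}3^{-j}=1/2$.
\end{proof}

\section{Reduction to Memories with Lightly Loaded Buckets}\label{sec:buckets}

This section applies to both machines. Put $\eta=1/(8d)$ for the mesh and $\eta=\delta/8$ for the MPC. Let $Y$ be the power of two with $n^\eta/2<Y\le n^\eta$, and put
\[
X=n/Y^2 .
\]
Choose powers of two $Y_1,\dots,Y_T\le Y$, with $1\le T=O(1)$, such that $m\le XY_1\cdots Y_T<2m$. A \emph{location} is a tuple $(x,y_1,\dots,y_T)\in[X]\times[Y_1]\times\dots\times[Y_T]$, and $x$ is its \emph{bucket}. A \emph{batch} consists of at most $n$ requests to distinct locations, either all reads or all writes.

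For $0\le i\le T$, put $L_i=Y^{3+i/T}$. A \emph{memory of level $i$} stores a record at every location, initially zero. It must serve every batch in which at most $L_i$ requests share the same value of $(x,y_{i+1},\dots,y_T)$. Thus a memory of level $0$ serves all batches. A memory of level $T$ serves the batches with at most $Y^4$ requests per bucket.

Fix a constant $t\ge3$ with $Y^t\ge n^3$, and put $D=2t-1$. For each $i\in[T]$, Lemma~\ref{lm:exist} provides a $(t,X/Y)$-good $(D,X,Y_i)$-placement, because
\[
DX^2Y_i\,\big(e/(tY)\big)^t\le Dn^2Y^{-t}\le1/3 .
\]
Its permutations occupy $O(n)$ words, which we distribute evenly over the processors.

\medskip
\textbf{Construction I:} We build a memory of level $i-1$ from $D$ memories of level $i$, using the permutations $\pi_1,\dots,\pi_D$ of the $i$-th placement. The $\sigma$-th copy of $(x,y_1,\dots,y_T)$ is kept in the $\sigma$-th memory, at the location obtained by replacing $(x,y_i)$ with $\pi_\sigma(x,y_i)$. Each copy carries the time of its last update.

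\begin{theorem}\label{thm:reduce}
Suppose that a memory of level $T$ can be implemented with time $F$ per batch. Then the $(n,m)$-PRAM can be simulated with slowdown $O(F+U)$, using $O(1)$ such memories and $O(n)$ further words.
\end{theorem}
\begin{proof}
Consider a batch for the memory of level $i-1$ in Construction I. Treat each suffix $z=(y_{i+1},\dots,y_T)$ separately. Give the item $(x,y_i)$ a weight equal to the number of requests with these two coordinates and with suffix $z$. The weights are at most $L_{i-1}$, and their total is at most $n$.

Apply Lemma~\ref{lm:balance} with $W=n$, $L=L_{i-1}$, $s=X/Y$ and $\theta=L_i$. Its hypotheses hold because
\[
2tW/s=2tY^3\le L_i\qquad\text{and}\qquad\gamma=Y^{1/T}/(2D)=n^{\Omega(1)} .
\]
There are $O(1)$ rounds. All suffixes together have at most $n$ items of positive weight, so they are handled simultaneously in $O(1)$ passes.

Every item obtains at least $D-(t-1)=t$ usable entries. Each request accesses the copies that correspond to the usable entries of its item. In the $\sigma$-th memory, at most $\theta=L_i$ requests then share a bucket and a suffix, so this memory receives a batch that it can serve. Any two sets of at least $t$ of the $2t-1$ copies intersect. Hence a read that returns its most recent copy is correct.

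Applying this for $i=T,\dots,1$ gives a memory of level $0$ from $D^T=O(1)$ memories of level $T$. We identify the PRAM variables with distinct locations. Concurrent requests to a variable are merged in $O(1)$ passes, after which a PRAM step is one batch of reads and one batch of writes.
\end{proof}

\section{Construction of Optimal Simulations on Meshes}\label{sec:mesh}

Let $k$ be the least power of two with $k^d\ge6\log n$, and put
\[
g=k^d,\qquad G=k^2,\qquad K=k^{d-2},\qquad b=N/G,\qquad P=b^{d-1}.
\]
Then $g=\Theta(\log n)$ and $K=\Theta((\log n)^{1-2/d})$. We will use the identities
\begin{equation}\label{eq:id}
G^d=g^2,\qquad KG=g,\qquad gb=KN,\qquad n/g=KNP .
\end{equation}

Divide the mesh into $g^2$ \emph{blocks} of side $b$. Divide each block into $P$ \emph{segments}, which are paths of $b$ nodes parallel to the first axis. Since $G^{d-2}=K^2$, we can label the blocks by $(i,j,\alpha,\beta)\in[G]^2\times[K]^2$. Here $i$ and $j$ give the position along the first two axes, and $(\alpha,\beta)$ encodes the position along the remaining axes.

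The \emph{row} $(j,\alpha)$ consists of all blocks with this $j$ and $\alpha$. The \emph{column} $(i,\beta)$ consists of all blocks with this $i$ and $\beta$. This arranges the blocks in a $g\times g$ array. Each row is a union of $K$ \emph{tubes}, one for each $\beta$, where a tube is a straight run of $G$ blocks parallel to the first axis. Likewise, each column is a union of $K$ tubes parallel to the second axis. A tube has $NP$ nodes.

\begin{example}
For $d=2$ we have $K=1$, and these are the ordinary rows and columns of blocks. For $d=3$ and $k=2$ there are $64$ blocks $(i,j,r)\in[4]^3$, and we may write $r=2(\alpha-1)+\beta$. Row $(j,\alpha)$ consists of the two tubes with $r\in\{2\alpha-1,2\alpha\}$. Column $(i,\beta)$ consists of the two tubes with $r\in\{\beta,\beta+2\}$. They meet in the single block $(i,j,2(\alpha-1)+\beta)$.
\end{example}

Since $Y^2\le N^{1/4}$, the number $Z=X/P$ is a positive integer, and we identify $[X]$ with $[P]\times[Z]$. By Lemma~\ref{lm:exist} there is a $(g/2,\,gP/16)$-good $(g^2,P,Z)$-placement, because
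\[
g^2P^2Z\,(e/8)^{g/2}\le n^2\,2^{-g/2}\le 1/n .
\]
Its items are the buckets. We index its permutations $\pi_\sigma$ by the blocks, and we identify the bin $(\sigma,u)$ with the $u$-th segment of block $\sigma$. The table of $\pi_\sigma$ has $X\le b^d$ entries and is stored in block $\sigma$.

\medskip
\textbf{Construction II:} Every location $(x,y)$, where $y=(y_1,\dots,y_T)$, has one timestamped copy in each block $\sigma$. If $\pi_\sigma(x)=(u,z)$, this copy is stored in segment $u$ of the block at address $(z,y)$. The addresses of a segment are assigned cyclically to its $b$ nodes. A write updates all copies in one row, and a read returns the most recent copy in one column.

\medskip
By (A), every read returns the last value written, however the rows and columns are chosen. Each node stores $O(g^2m/n)$ words. We first choose the rows and columns, and then route the requests.

\begin{lemma}\label{lm:choose}
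Consider a batch with at most $Y^4$ requests per bucket. In $O(N)$ steps one can assign a row to each write, or a column to each read, so that every segment has to serve at most $64KN$ requests.
\end{lemma}
\begin{proof}
Let $\ell(x)$ be the number of requests in bucket $x$, and put $w(x)=\ell(x)+g$. The total weight is at most $n+gX\le 2n$, and each weight is at most $L=Y^4+g\le2\sqrt N$. Apply Lemma~\ref{lm:balance} with $D=g^2$, $t=g/2$, $s=gP/16$, $W=2n$ and
\[
\theta=2tW/s=32n/P=32gKN .
\]
Here $\gamma\ge 8K\sqrt N/g=n^{\Omega(1)}$, and there are only $g^2X\le n$ entries. So $O(1)$ passes suffice.

Each bucket has fewer than $g/2$ entries that are not usable. By (B), we can select for it $g/2$ rows, or $g/2$ columns, all of whose entries are usable. Rank the requests of each bucket and deal them cyclically to these rows or columns. This takes $O(1)$ further passes.

By (C), bucket $x$ sends at most $2w(x)/g$ requests to each of its usable entries, and it sends none to the others. A segment therefore serves at most $2\theta/g=64KN$ requests.
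\end{proof}

\begin{lemma}\label{lm:route}
With the assignment of Lemma~\ref{lm:choose}, the batch can be served in $O(KN)$ steps.
\end{lemma}
\begin{proof}
On a path of $\lambda$ nodes with at most $h$ records per node, the records can be \emph{circulated} in $O(h\lambda)$ steps. This means rotating them along a closed tour of the path, so that every record visits every node and returns to its start.

Consider a batch of writes. A request is served in every block of its row, and a block has $P$ segments. Hence at most $64KNP$ requests are assigned to each row. We proceed in four phases.
\begin{enumerate}
\item Make $K$ duplicates of each request, one for each tube of its row. Rank the requests of each row, and use the ranks to spread the duplicates evenly over the $NP$ nodes of each tube. Every node sends at most $K$ records and receives at most $64K$. By Lemma~\ref{lm:basic} this takes $O(KN)$ steps.

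\item Circulate the records on every line of the mesh parallel to the first axis, in $O(KN)$ steps. A record that starts at position $a$ of its line leaves a duplicate at every position congruent to $a$ modulo $b$. Now each block holds every request of its row exactly once, and each node holds at most $64KG=64g$ records.

\item In all blocks $\sigma$ in parallel, look up $\pi_\sigma(x)$ for each record. Route each record to its segment, spreading the records of a segment evenly over its nodes. By Lemma~\ref{lm:choose}, each node receives at most $64KN/b=64g$ records. By Lemma~\ref{lm:basic} and~(\ref{eq:id}) this takes $O(gb)=O(KN)$ steps.

\item Circulate the records on every segment, in $O(gb)$ steps. The node that owns the addressed copy updates it when the record arrives.
\end{enumerate}

For reads we use columns, and the second axis in phase 2. In phase 4 each record picks up a value and its timestamp. We then reverse the routing of phase 3. Next we repeat the circulation of phase 2, and each record keeps the most recent of the answers held by its $G$ duplicates. The records arrive in the same order as before, so a node finds each answer in constant time. Finally we reverse phase 1, and each reader keeps the most recent of its $K$ answers.
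\end{proof}

\begin{theorem}\label{thm:mesh}
For every fixed $d\ge2$, the $n$-node $d$-dimensional mesh simulates each step of an $(n,m)$-PRAM deterministically in time $O(n^{1/d}(\log n)^{1-2/d})$. The simulation has redundancy $O(\log^2n)$ and uses $O((m/n)\log^2n)$ words per node.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lm:choose} and~\ref{lm:route}, Construction II is a memory of level $T$ with time $O(KN)$ per batch and $g^2$ copies per location. Apply Theorem~\ref{thm:reduce}.
\end{proof}

This improves~(\ref{eq:hpp}) by a factor $(\log n)^{1/d}$. We now show that no further improvement is possible, even with unlimited memory.

\begin{theorem}\label{thm:meshlower}
Let $M=\lceil m/n\rceil$. For every deterministic on-line simulation on the $d$-dimensional mesh with indivisible values, there is an EREW program of $2M$ steps whose simulation takes time $\Omega(Mn^{1/d}(\log n)^{1-2/d})$.
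\end{theorem}
\begin{proof}
Put $\tau=c_0(\log n)^{1-2/d}$, where $c_0>0$ is a small constant depending on $d$ and $\varepsilon$. Suppose that every program of $2M$ steps is simulated in time at most $2M\tau N$. Our program first writes each variable once, in $M$ steps. We then choose $M$ read steps, one at a time, so that each takes more than $2\tau N$ time. This will be a contradiction.

Consider the moment before one of the read steps. The simulation is on-line, so the time spent so far is at most $2M\tau N$. There are fewer than $2dn$ directed links, and $M\le2m/n$. Hence tokens have crossed links at most $8d\tau Nm$ times in total. Call a variable \emph{short} if copies of its token have crossed links at most $16d\tau N$ times. At least $m/2$ variables are short.

Put $Q=\lfloor(\log n)^{2/d}\rfloor$ and $\lambda=\lceil N/Q\rceil\le2N/Q$. Cut the mesh into at most $Q^d$ cubes of side $\lambda$, truncated at the boundary. Two cubes are \emph{neighbours} if their indices differ by at most one in every coordinate. In particular, a cube is its own neighbour.

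The nodes that have ever held the token of a short variable are spanned by a tree with at most $16d\tau N$ edges. So they lie on a walk of length at most $32d\tau N$. Record the cube of every $\lambda$-th node of this walk, starting with the first. After repeating the last cube if necessary, we obtain a sequence of
\[
J=\lceil32d\tau Q\rceil+1\le33d\tau Q\le33dc_0\log n
\]
cubes, in which consecutive cubes are neighbours. Every node of the walk lies in a neighbour of a recorded cube.

The number of such sequences is at most $Q^d3^{dJ}$, which is at most $n^\varepsilon/2$ if $c_0$ is small enough. Since $m\ge n^{1+\varepsilon}$, some $n$ short variables have the same sequence. All copies of their values lie in one region $R$, a union of $J$ boxes of side at most $3\lambda$. We have
\[
|R|\le J(3\lambda)^d\le 6^dJn/Q^d=O(n/\log n),
\]
and the number of links leaving $R$ is at most
\[
2dJ(3\lambda)^{d-1}\le C\tau N^{d-1}Q^{2-d},\qquad\text{where } C=66d^2\,6^{d-1}.
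\]

In the next step, let $\lceil n/2\rceil$ processors outside $R$ read distinct variables among these $n$. All the requested tokens must leave $R$. Since $Q^{d-2}\ge2^{2-d}(\log n)^{2-4/d}=2^{2-d}\tau^2/c_0^2$, this takes time at least
\[
\frac{n/2}{C\tau N^{d-1}Q^{2-d}}=\frac{NQ^{d-2}}{2C\tau}\ge\frac{2^{1-d}}{Cc_0^2}\,\tau N .
\]
For small enough $c_0$ this exceeds $2\tau N$, as required.
\end{proof}

\section{Construction of Optimal Simulations on Module Parallel Computers}\label{sec:mpc}

Assume that $\log^2n\le p\le n^{1-\delta}$. We now use a smaller array, whose positions share the same $p$ modules. A bucket can then have more than $g/2$ entries in congested modules. To compensate, we put three copies at each position.

Let $g$ be the least even integer with $g\log g\ge32\log n$, so that $g=\Theta(\log n/\log\log n)$. Put
\[
D=3g^2,\qquad t=\lceil4\log n\rceil,\qquad s=\lfloor tp/(6D)\rfloor .
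\]
For large $n$ we have $t\le D$ and $s\ge tp/(12D)\ge1$. We also have
\begin{equation}\label{eq:density}
s/p=O(\log g/g)\le g^{-2/3}.
\end{equation}

Identify $[X]$ with $[p]\times[X/p]$. Let $\pi_1,\dots,\pi_D$ be permutations of this set, three for each position of a $g\times g$ array. They define a placement whose items are the buckets and whose bins are the modules. The $\sigma$-th entry of $x$ is the first coordinate of $\pi_\sigma(x)$. A set $H$ of modules \emph{marks} a position for $x$ if it contains at least two of the three entries of $x$ at that position. It \emph{blocks} $x$ if it marks at least $g/2$ positions for $x$.

\begin{lemma}\label{lm:mpcgood}
The permutations can be chosen so that this placement is $(t,s)$-good.
\end{lemma}
\begin{proof}
Choose them independently and uniformly. Fix a set $H$ of $j\le s$ modules, and fix $j$ buckets. By $(*)$, the probability that all these buckets have $\hit_H\ge t$ is at most
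\[
\Big(\binom Dt(s/p)^t\Big)^j\le\Big(\frac{eDs}{tp}\Big)^{tj}\le2^{-tj}\le n^{-4j}.
\]
By $(*)$ and~(\ref{eq:density}), the probability that all of them are blocked is at most
\[
\Big(\binom{g^2}{g/2}\big(3(s/p)^2\big)^{g/2}\Big)^j\le\big(6e\,g^{-1/3}\big)^{gj/2}\le g^{-gj/8}\le n^{-4j}.
\]
There are at most $p^jX^j\le n^{2j}$ choices of $H$ and of the buckets, and $\sum_{j\ge1}2n^{-2j}<1$.
\end{proof}

\textbf{Construction III:} Fix permutations as in Lemma~\ref{lm:mpcgood}. Every location $(x,y)$ has $D$ timestamped copies. If $\pi_\sigma(x)=(u,z)$, the $\sigma$-th copy is stored in module $u$ at address $(\sigma,z,y)$. A write updates two of the three copies at every position of one row. A read inspects two of the three copies at every position of one column, and returns the most recent.

\begin{theorem}\label{thm:mpc}
For $\log^2n\le p\le n^{1-\delta}$, the $p$-processor MPC simulates each step of an $(n,m)$-PRAM deterministically in time $O((n/p)\log n/\log\log n)$. The simulation has redundancy $O((\log n/\log\log n)^2)$.
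\end{theorem}
\begin{proof}
By Theorem~\ref{thm:reduce}, it suffices to show that Construction III is a memory of level $T$ with time $O(gn/p)$ per batch. By (A), a read and a write share a position. Two pairs among three copies intersect, so they also share a copy. Hence reads are correct.

Given a batch with $\ell(x)\le Y^4$ requests in bucket $x$, put $w(x)=\ell(x)+g$. Apply Lemma~\ref{lm:balance} with $W=2n$, $L=Y^4+g\le2n^{\delta/2}$ and $\theta=2tW/s$. We have
\[
24Dn/p\le\theta\le48Dn/p ,
\]
so $\gamma\ge6n^{\delta/2}$. There are $DX\le n$ entries, and therefore $O(1)$ passes suffice.

The set $H(x)$ marks fewer than $g/2$ positions for $x$. By (B), we can select $g/2$ rows, or $g/2$ columns, in which every position has two usable entries. Deal the requests of $x$ cyclically to them, and access two usable entries at each position. By (C), each module receives at most $2\theta/g=O(gn/p)$ accesses.

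There are at most $2gn$ accesses in total. By Lemma~\ref{lm:basic}, in $O(gn/p)$ steps we can look up their addresses, route them to their modules, perform them, and return and combine the answers.
\end{proof}

The matching lower bound is the argument of Upfal and Wigderson~\cite{UW87} with $p$ modules; see also~\cite{PP97}.

\begin{theorem}\label{thm:mpclower}
Let $M=\lceil m/n\rceil$ and $\log^2n\le p\le n^{1-\delta}$. For every deterministic on-line simulation on the MPC with indivisible values, there is an EREW program of $2M$ steps whose simulation takes time $\Omega(M(n/p)\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Put $\tau=(\varepsilon/10)\log n/\log\log n$, and suppose that every program of $2M$ steps is simulated in time at most $2M\tau n/p$. As in Theorem~\ref{thm:meshlower}, we write every variable once and then choose $M$ read steps in turn.

Before each read step, tokens have been written into cells at most $2M\tau n\le4\tau m$ times. So at least $m/2$ variables have copies in at most $r=\lceil8\tau\rceil\le9\tau$ modules. Let $S$ be a uniformly random set of $a=\lfloor p/(4\tau)\rfloor$ modules. Since $p\ge\log^2n$, we have $a-r\ge p/(16\tau)$. Hence $S$ contains any given set of at most $r$ modules with probability at least
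\[
\big((a-r)/p\big)^r\ge(16\tau)^{-9\tau}\ge n^{-9\varepsilon/10}.
\]
It follows that some $S$ contains all the stored copies of $n$ variables. Let the next step read these variables.

Only $O(p)$ of their tokens are in registers, and each of the others must be fetched from a module of $S$. This takes time at least $(n-O(p))/a>2\tau n/p$. The $M$ read steps together exceed the assumed bound, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHMP87} H.~Alt, T.~Hagerup, K.~Mehlhorn, and F.~P. Preparata. Deterministic simulation of idealized parallel computers on more realistic ones. \emph{SIAM J. Comput.}, 16(5):808--835, 1987.

\bibitem{BS78} G.~Baudet and D.~Stevenson. Optimal sorting algorithms for parallel computers. \emph{IEEE Trans. Comput.}, 27(1):84--87, 1978.

\bibitem{CAA92} S.~Y. Cheung, M.~H. Ammar, and M.~Ahamad. The grid protocol: a high performance scheme for maintaining replicated data. \emph{IEEE Trans. Knowl. Data Eng.}, 4(6):582--592, 1992.

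\bibitem{CPT15} T.~Christiani, R.~Pagh, and M.~Thorup. From independence to expansion and back again. In \emph{Proc. 47th STOC}, 2015.

\bibitem{HPP01} K.~T. Herley, A.~Pietracaprina, and G.~Pucci. Implementing shared memory on mesh-connected computers and on the fat-tree. \emph{Inform. and Comput.}, 165(2):123--143, 2001.

\bibitem{IKOS04} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai. Batch codes and their applications. In \emph{Proc. 36th STOC}, 2004.

\bibitem{KRS90} C.~P. Kruskal, L.~Rudolph, and M.~Snir. A complexity theory of efficient parallel algorithms. \emph{Theoret. Comput. Sci.}, 71(1):95--132, 1990.

\bibitem{Lei85} F.~T. Leighton. Tight bounds on the complexity of parallel sorting. \emph{IEEE Trans. Comput.}, 34(4):344--354, 1985.

\bibitem{Mae85} M.~Maekawa. A $\sqrt N$ algorithm for mutual exclusion in decentralized systems. \emph{ACM Trans. Comput. Syst.}, 3(2):145--159, 1985.

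\bibitem{MV84} K.~Mehlhorn and U.~Vishkin. Randomized and deterministic simulations of PRAMs by parallel machines with restricted granularity of parallel memories. \emph{Acta Inform.}, 21:339--374, 1984.

\bibitem{MuVi88} S.~J. Mullender and P.~M.~B. Vit\'anyi. Distributed match-making. \emph{Algorithmica}, 3:367--391, 1988.

\bibitem{PSW09} M.~B. Paterson, D.~R. Stinson, and R.~Wei. Combinatorial batch codes. \emph{Adv. Math. Commun.}, 3(1):13--27, 2009.

\bibitem{PP97} A.~Pietracaprina and G.~Pucci. The complexity of deterministic PRAM simulation on distributed memory machines. \emph{Theory Comput. Syst.}, 30(3):231--247, 1997.

\bibitem{PPS00} A.~Pietracaprina, G.~Pucci, and J.~F. Sibeyn. Constructive, deterministic implementation of shared memory on meshes. \emph{SIAM J. Comput.}, 30(2):625--648, 2000.

\bibitem{Tho79} R.~H. Thomas. A majority consensus approach to concurrency control for multiple copy databases. \emph{ACM Trans. Database Syst.}, 4(2):180--209, 1979.

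\bibitem{TK77} C.~D. Thompson and H.~T. Kung. Sorting on a mesh-connected parallel computer. \emph{Comm. ACM}, 20(4):263--271, 1977.

\bibitem{UW87} E.~Upfal and A.~Wigderson. How to share memory in a distributed system. \emph{J. ACM}, 34(1):116--127, 1987.

\bibitem{Val90} L.~G. Valiant. A bridging model for parallel computation. \emph{Comm. ACM}, 33(8):103--111, 1990.

\end{thebibliography}

\end{document}
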